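\documentclass[11pt,oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Cubic graphs, spanning surfaces, and bridge trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier, Thompson, and Zupan showed that any Tait-colored cubic graph occurs as the 1-skeleton of a bridge trisection of an unknotted surface in $S^4$, and that in the nonorientable case the normal Euler number can be prescribed. We give a short proof that takes place in $\R^3$. An orientable graph is realized in one step, by embedding its surface with a suitable height function. A nonorientable graph is realized, after a standard reduction, by slitting and twisting a braid of bands.
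\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper, a \emph{cubic graph} is a finite connected graph whose vertices are all trivalent; parallel edges are permitted. It is \emph{Tait-colored} if its edges are painted red, blue, and green so that all three colors appear at every vertex. Such graphs arise in the work of Meier and Zupan on knotted surfaces~\cite{MZ1}. Let
\[ S^4=X_1\cup X_2\cup X_3 \]
be the standard splitting into three 4-balls, which meet in pairs along 3-balls $B_{ij}$ with common boundary sphere $\Sigma$. This splitting is a \emph{bridge trisection} of a closed surface $\K\subset S^4$ if each $\D_i=\K\cap X_i$ is a trivial system of disks and each $\tau_{ij}=\K\cap B_{ij}$ is a trivial tangle. With $\tau_{12}$ red, $\tau_{23}$ blue, and $\tau_{31}$ green, the three tangles form a Tait-colored graph, the \emph{1-skeleton}. We say that $\K$ \emph{realizes} $\Gamma$ if, after an isotopy, it has a bridge trisection whose 1-skeleton is isomorphic to $\Gamma$ as a colored graph.

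Filling each bicolored cycle of a Tait-colored cubic graph $\Gamma$ with a disk, called a \emph{face}, produces its \emph{induced surface} $S$. Any surface realizing $\Gamma$ is homeomorphic to $S$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Meier--Thompson--Zupan \cite{MTZ}]\label{main}
Every Tait-colored cubic graph is realized by an unknotted surface $\U\subset S^4$. If the induced surface is nonorientable of genus $g$, then the normal Euler number of $\U$ can be taken to be any of $-2g,-2g+4,\dots,2g$.
\end{theorem}

By the Whitney--Massey theorem~\cite{Massey}, no embedding of this nonorientable surface has any other normal Euler number.

The proof in~\cite{MTZ} compresses $\Gamma$ to the theta graph and undoes the compressions by three operations on shadow diagrams: elementary perturbation, crosscap summation, and tubing. It determines the effect of each operation in $S^4$, and then invokes the theorem that 1-handle addition preserves unknottedness. Aranda and Engelhardt~\cite{AE} extended the first assertion to graphs of higher valence. They also undo compressions, using a band surgery whose effects are again isotopies, crosscap sums, and 1-handle additions.

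We work instead with a spanning surface for an unlink in $\R^3$. If a bridge sphere for the unlink cuts this surface along arcs into disks, then pushing the surface into a 4-ball and capping it off gives a bridge trisection. When $S$ is orientable, the required position can be expressed by a height function alone, and any generic function on $S$ is the height function of an embedding in $\R^3$. This settles the orientable case with no induction on graphs and no moves on trisections. When $S$ is nonorientable, we build the spanning surface from a disk by adding M\"obius bands of freely chosen handedness. Tubing, the 1-handle theorem, and computations with shadow diagrams are not needed. The only move on trisections that we quote is the elementary perturbation of~\cite{MZ1,MZ2}, which is also quoted in~\cite{MTZ}.

Several ingredients have earlier sources. Trisecting an unknotted surface by positioning it in 3-space goes back to~\cite[Section 2.4]{MZ1}. Lemma~\ref{height}, on height functions, is classical; see~\cite{Kud} for a general study of such questions. From~\cite{MTZ} we take compression, the reduction to 1-patch graphs, and the plan of removing one crosscap at a time. In particular, Proposition~\ref{safe} is their Proposition~4.1, with a short counting argument in place of their case analysis, and Lemma~\ref{twist} is a 3-dimensional counterpart of their crosscap summation. Combinatorially, our twists are the reversals of Hannenhalli and Pevzner~\cite{HP}, whose relation to crosscaps is developed in~\cite{HR,FHM}. No result of~\cite{MTZ} is assumed.

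Section~\ref{prelim} explains how a spanning surface yields a bridge trisection. Section~\ref{ops} describes the operations used in the nonorientable case. Theorem~\ref{main} is proved in Section~\ref{mainproof}, and Section~\ref{examp} works through an example.

\section{Preliminaries}\label{prelim}

\subsection{Bridge trisections}

We work smoothly and round corners without comment. Write $S^4=\R^4\cup\{\infty\}$, with coordinates $(x,y,z,t)$, and take the three 4-balls to be the wedges
\[ X_1=\{t\ge0,\ z\ge0\},\qquad X_2=\{t\le0\},\qquad X_3=\{t\ge0,\ z\le0\}. \]
We regard $z$ as height in $\R^3=\{t=0\}$. Thus $B_{12}$ and $B_{23}$ are the upper and lower half-spaces of $\R^3$, and $\Sigma$ is the horizontal plane between them. A system of arcs or disks in a ball is \emph{trivial} if it can be isotoped, rel boundary, into the boundary of the ball. For instance, a tangle in a half-space is trivial if $z$ has a single critical point on each arc.

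\subsection{Unknotted surfaces}

Let $F\subset\R^3$ be a compact surface bounded by an unlink. Replace $F$ by the graph $t=u(p)$ of a function $u\colon F\to[0,\infty)$ that vanishes, to first order, exactly on $\pd F$, and cap it off with trivial disks in $X_2$. We call the result the \emph{closure} $\widehat F$. Trivial disks are determined up to isotopy by their boundary~\cite[Proposition 2.4]{MZ1}, so isotopic surfaces have isotopic closures.

Inserting a half twist of either handedness into a flat annulus gives two M\"obius bands $M^\pm$. Their closures are the standard projective planes $\F^\pm$, labeled so that $\F^\pm$ has normal Euler number $\pm2$. Closure takes boundary sums to connected sums: if a plane $\Pi$ separates the summands in $\R^3$, then $\Pi\times\R$ separates their closures in $\R^4$.

As in~\cite{HK}, a connected orientable surface is \emph{unknotted} if it bounds a handlebody or, equivalently, is isotopic into $\R^3$. A nonorientable surface is \emph{unknotted} if it is a connected sum $\F^{\epsilon_1}\#\cdots\#\F^{\epsilon_g}$, where $\epsilon_i=\pm1$. Its normal Euler number is then $2(\epsilon_1+\dots+\epsilon_g)$.

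\subsection{Cubic graphs and surfaces}

Let $\Gamma$ be a Tait-colored cubic graph, and let $F_\Gamma\subset S$ be the union of the green-red and blue-green faces. This surface is bounded by the red-blue cycles, and the green edges are properly embedded arcs in it. A \emph{model} of $\Gamma$ is an embedded copy $F\subset\R^3$ of $F_\Gamma$ such that
\begin{enumerate}
\item $F$ meets $\Sigma$ transversely in the green edges, with the green-red faces above $\Sigma$ and the blue-green faces below;
\item the red edges form a trivial tangle, as do the blue edges; and
\item $\pd F$ is an unlink.
\end{enumerate}

\begin{lemma}\label{model}
If $F$ is a model of $\Gamma$, then $\widehat F$ realizes $\Gamma$.
\end{lemma}

\begin{proof}
The disks $\D_2$ are trivial by construction. The tangles $\tau_{12}$ and $\tau_{23}$ are the red and blue edges, which are trivial by (2). By (1), the pieces $\tau_{31}$, $\D_1$, and $\D_3$ are the graphs of $u$ over the green edges, the green-red faces, and the blue-green faces. For such an edge or face $A$, consider the region under the graph,
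\[ W(A)=\{(p,t): p\in A,\ 0\le t\le u(p)\}. \]
The regions over the green edges are disjoint disks, across which $\tau_{31}$ is isotopic into $\Sigma$. The regions over the green-red faces are disjoint 3-balls in $X_1$. The boundary of such a ball $W(A)$ consists of a component of $\D_1$ and a disk in $\pd X_1$, namely $A$ together with the regions over its green edges. Hence $\D_1$ is trivial, and likewise $\D_3$.
\end{proof}

We record two more facts. First, if $\Gamma$ is bipartite, then $S$ is orientable. To see this, direct all edges from one vertex class to the other, and orient the red-blue, blue-green, and green-red faces along their red, blue, and green edges, respectively. The two faces at any edge then induce opposite orientations on it. Second, call $\Gamma$ \emph{1-patch} if each pair of colors forms a single cycle. A 1-patch graph with $2b$ vertices has $\chi(S)=3-b$, so if $S$ is nonorientable, its genus is $b-1$. The case $b=1$ is the \emph{theta graph}.

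\section{Operations on cubic graphs and spanning surfaces}\label{ops}

\subsection{Compression}

Let $e=vw$ be an edge of $\Gamma$ that is parallel to no other edge. Delete $e$, $v$, and $w$, and fuse the two loose edges of each remaining color into one new edge. The result is the \emph{compression} $\Gamma_e$. Each of the two bicolored cycles through $e$ simply loses the consecutive vertices $v$ and $w$.

Suppose that $\Gamma$ is 1-patch. A red edge $e=vw$ is \emph{orientation-reversing} if $v$ and $w$ are an even distance apart on the blue-green cycle. Such an edge has no parallel edge. Starting along the blue edge at $v$, write the blue-green cycle as a cyclic word $vPwQ$ in the vertices. The edge following $w$ is also blue. Compression therefore joins the first letters of $P$ and $Q$ by a blue edge and their last letters by a green edge. Writing $\overline P$ for $P$ read backward, we see that the blue-green cycles are
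\begin{equation}\label{words}
v\,P\,w\,Q\ \text{ in }\Gamma,\qquad\qquad \overline P\,Q\ \text{ in }\Gamma_e.
\end{equation}
In particular, $\Gamma_e$ is again 1-patch.

\subsection{Elementary perturbation}

Choose two edges of different colors on a bicolored cycle, and cut them at their midpoints, dividing the cycle into two arcs. Close up each arc by identifying its ends to a new vertex, and join the two new vertices by an edge of the third color. We use the following result of Meier and Zupan: \emph{a surface that realizes the original graph also realizes the new one.} This is their elementary perturbation~\cite[Section 6]{MZ1}, \cite[Section 5]{MZ2}. It is available for any such pair of edges because bridge splittings of unlinks are standard~\cite[Proposition 2.3]{MZ1}.

\begin{lemma}\label{reduce}
For every Tait-colored cubic graph $\Gamma$ there is a 1-patch graph $\Gamma'$, with homeomorphic induced surface, such that every surface realizing $\Gamma'$ realizes $\Gamma$.
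\end{lemma}

\begin{proof}
Suppose that $\Gamma$ has, say, more than one red-blue cycle. By connectedness, some green edge $e$ joins two of them, and $e$ has no parallel edge. Compression merges these two cycles, so $\Gamma_e$ is connected, and perturbation at its two new edges restores $\Gamma$. The surface $F_{\Gamma_e}$ is $F_\Gamma$ cut along $e$. Since $e$ joins distinct boundary circles, the induced surfaces are homeomorphic. Repeat until the graph is 1-patch.
\end{proof}

\subsection{Slitting and twisting}

Take two rectangles in the vertical plane $y=0$, one above $\Sigma$ and one below. Join the bottom side of the first to the top side of the second by disjoint bands, each meeting every intermediate horizontal plane transversely in one arc. We call the resulting surface $F\subset\R^3$ a \emph{plait}.

The \emph{graph of $F$} has the arcs of $F\cap\Sigma$ as its green edges, and the arcs of $\pd F$ above and below $\Sigma$ as its red and blue edges. The red and blue tangles are trivial, since each is a braid attached to a crossingless tangle. Thus a plait with unknotted boundary is a model of its graph. Each of the two long sides of a band contains one vertex. Reading these sides from left to right along the lower rectangle gives a list of the vertices, the \emph{row} of $F$. Read cyclically, the row is the blue-green cycle.

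We may assume that, in a thin horizontal slab resting on the lower rectangle, all bands are vertical strips in the plane $y=0$. The following operations take plaits to plaits.
\begin{itemize}
\item To \emph{slit} a band, remove a thin strip down its middle. Its green edge $pq$ is replaced by green edges $pv$ and $wq$, and the new vertices $v,w$ are joined by a red edge and a blue edge. In the row, $pq$ becomes $pvwq$.
\item A \emph{block} is a set of bands that are consecutive along the lower rectangle. To \emph{twist} a block, rotate it half a turn about its vertical center line, in either direction, as it descends through the slab. This reverses the block's segment of the row and leaves the red and green edges unchanged.
\end{itemize}

\begin{lemma}\label{twist}
Slit one band of a plait $F'$, and then twist a block containing exactly one of the two new bands. The resulting plait $F$ is isotopic to a boundary sum of $F'$ with $M^+$ or $M^-$. The two directions of twisting give the two signs.
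\end{lemma}

\begin{proof}
Inside the slab, fill in the gaps between the bands of the block, merging them into one strip $R$; see Figure~\ref{fig}. These gaps are notches in the boundary, so filling them changes $F'$ and $F$ only by isotopies. Now $F$ is obtained from $F'$ by removing the slit, an interior disk $H$, and putting a half twist in $R$.

One vertical side of $R$ lies in $\pd H$ and the other lies in $\pd F'$. Hence $H\cup R$ is a disk in $F'$ that meets $\pd F'$ in one arc. Thicken this disk to a ball containing the solid cylinder in which the twist takes place. Since that cylinder meets $F'$ only in $R$, we can do this so that the ball meets $F'$ in a flat disk $E$, attached to the rest of $F'$ along a single arc. Removing $H$ turns $E$ into a flat annulus, which $R$ crosses from one boundary circle to the other. The half twist in $R$ turns this annulus into $M^+$ or $M^-$, according to its direction.
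\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[black!10] (0,0) rectangle (3.6,0.5);
\fill[black!10] (0,0) rectangle (1.2,2.5);
\fill[black!10] (1.8,0) rectangle (2.4,2.5);
\fill[black!10] (3,0) rectangle (3.6,2.5);
\draw[blue,thick] (0,2.5)--(0,0)--(3.6,0)--(3.6,2.5);
\draw[blue,thick] (1.2,2.5)--(1.2,0.5)--(1.8,0.5)--(1.8,2.5);
\draw[blue,thick] (2.4,2.5)--(2.4,0.5)--(3,0.5)--(3,2.5);
\draw[green!60!black,very thick] (0,2.5)--(1.2,2.5) (1.8,2.5)--(2.4,2.5) (3,2.5)--(3.6,2.5);
\end{scope}
\begin{scope}[xshift=4.8cm]
\fill[black!10] (0,0) rectangle (3.6,0.5);
\fill[black!10] (0,0) rectangle (0.35,2.5);
\fill[black!10] (0.85,1.5) rectangle (1.2,2.5);
\fill[black!10] (1.8,1.5) rectangle (2.4,2.5);
\fill[black!10] (3,0) rectangle (3.6,2.5);
\fill[black!25] (0.85,0.5) rectangle (2.4,1.5);
\draw[blue,thick] (0,2.5)--(0,0)--(3.6,0)--(3.6,2.5);
\draw[blue,thick] (0.35,2.5)--(0.35,0.5)--(0.85,0.5)--(0.85,2.5);
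\draw[blue,thick] (1.2,2.5)--(1.2,1.5)--(1.8,1.5)--(1.8,2.5);
\draw[blue,thick] (2.4,2.5)--(2.4,0.5)--(3,0.5)--(3,2.5);
\draw[green!60!black,very thick] (0,2.5)--(0.35,2.5) (0.85,2.5)--(1.2,2.5) (1.8,2.5)--(2.4,2.5) (3,2.5)--(3.6,2.5);
\node at (0.6,1.7) {\small $H$};
\node at (1.625,1) {\small $R$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\fill[black!10] (0,0) rectangle (3.6,0.5);
\fill[black!10] (0,0) rectangle (0.35,2.5);
\fill[black!10] (0.85,1.5) rectangle (1.2,2.5);
\fill[black!10] (1.8,1.5) rectangle (2.4,2.5);
\fill[black!10] (3,0) rectangle (3.6,2.5);
\fill[black!25] (0.85,1.5)--(2.4,1.5)--(1.625,1)--cycle;
\fill[black!25] (0.85,0.5)--(2.4,0.5)--(1.625,1)--cycle;
\draw[blue,thick] (0,2.5)--(0,0)--(3.6,0)--(3.6,2.5);
\draw[blue,thick] (0.35,2.5)--(0.35,0.5)--(0.85,0.5)--(2.4,1.5)--(2.4,2.5);
\draw[blue,thick] (0.85,2.5)--(0.85,1.5)--(1.5,1.08);
\draw[blue,thick] (1.75,0.92)--(2.4,0.5)--(3,0.5)--(3,2.5);
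\draw[blue,thick] (1.2,2.5)--(1.2,1.5)--(1.8,1.5)--(1.8,2.5);
\draw[green!60!black,very thick] (0,2.5)--(0.35,2.5) (0.85,2.5)--(1.2,2.5) (1.8,2.5)--(2.4,2.5) (3,2.5)--(3.6,2.5);
\end{scope}
\end{tikzpicture}
\caption{The lower half of a plait (left), the slit $H$ and the strip $R$ (center), and the twist (right). Any braiding above the slab is not shown.}
\label{fig}
\end{figure}

\section{Proof of the main theorem}\label{mainproof}

We need one preliminary result for the orientable case and two for the nonorientable case.

\begin{lemma}\label{height}
Let $h$ be a Morse function with distinct critical values on a closed orientable surface $S$. Then $S$ has an embedding in $\R^3$ with $z=h$.
\end{lemma}

\begin{proof}
Orient $S$, and orient each regular level as the boundary of its sublevel set. The preimage of a short interval around a critical value consists of product annuli and one other component. Since $S$ is orientable, that component is a cup, a cap, or a pair of pants. Embed these pieces side by side in the usual way, with height $h$, so that their boundary circles at each end bound disjoint horizontal disks. After reflecting some pieces in vertical planes, all these circles run counterclockwise.

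Between consecutive intervals, $S$ is a product. Any two embeddings of a closed oriented 1-manifold in the plane, as counterclockwise circles bounding disjoint disks, are isotopic. The traces of such isotopies complete the embedding.
\end{proof}

\begin{proposition}\label{safe}
A nonbipartite 1-patch graph $\Gamma$ has an orientation-reversing red edge $e$ such that $\Gamma_e$ is either nonbipartite or the theta graph.
\end{proposition}

\begin{proof}
Choose labelings $\alpha,\beta,\gamma$ of the vertices by $\pm1$ that alternate along the red-blue, green-red, and blue-green cycles, respectively. Since $\Gamma$ is not bipartite, some red edge has the same value of $\gamma$ at both ends. Since $\gamma$ takes its two values equally often, another red edge has the opposite value at both ends. So there are at least two orientation-reversing red edges. If $\Gamma$ has only two red edges, compressing either gives the theta graph.

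Suppose there are at least three red edges. The product $\alpha\beta$ takes the same value at both ends of a red edge; call this value the \emph{sign} of the edge. A 1-patch graph is bipartite exactly when $\alpha=\pm\beta$, that is, when all red edges have the same sign. Thus both signs occur in $\Gamma$, and at most one red edge is the only one of its sign. Choose an orientation-reversing red edge $e$ that is not the only one of its sign. The labelings $\alpha$ and $\beta$ still alternate along the corresponding cycles of $\Gamma_e$, and both signs still occur. Hence $\Gamma_e$ is not bipartite.
\end{proof}

\begin{lemma}\label{plait}
Let $\Gamma$ be a 1-patch graph with $2b$ vertices that is either nonbipartite or the theta graph. For any signs $\epsilon_1,\dots,\epsilon_{b-1}$, there is a plait with graph $\Gamma$, unknotted boundary, and closure $\F^{\epsilon_1}\#\cdots\#\F^{\epsilon_{b-1}}$.
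\end{lemma}

\begin{proof}
For $b=1$, take a flat plait with one band; its closure is the unknotted sphere. For $b>1$, choose $e=vw$ by Proposition~\ref{safe}. By induction, there is a plait $F'$ for $\Gamma_e$ and the signs $\epsilon_1,\dots,\epsilon_{b-2}$. In the notation of~\eqref{words}, its row, read cyclically in the appropriate direction, is $\overline PQ$.

Slit the band that carries the new green edge of $\Gamma_e$. The red and green edges are now those of $\Gamma$, and the cyclic row is $v\,w\,\overline P\,Q$. The complementary segments $w\overline P$ and $Qv$ are separated by blue edges, and at least one of them does not wrap around the ends of the row. That segment is a block containing exactly one of the two new bands. Twist it. Reversing either segment gives the cycle $vPwQ$, up to direction, so the resulting plait $F$ has graph $\Gamma$.

By Lemma~\ref{twist}, we may choose the direction of the twist so that $F$ is a boundary sum of $F'$ and $M^{\epsilon_{b-1}}$. Then $\pd F$ is unknotted and $\widehat F=\widehat{F'}\#\F^{\epsilon_{b-1}}$.
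\end{proof}

\begin{mainagain}
Every Tait-colored cubic graph is realized by an unknotted surface $\U\subset S^4$. If the induced surface is nonorientable of genus $g$, then the normal Euler number of $\U$ can be taken to be any of $-2g,-2g+4,\dots,2g$.
\end{mainagain}

\begin{proof}
Let $\Gamma$ be the graph, and suppose first that its induced surface $S$ is orientable. Choose a smooth function $h$ on $F_\Gamma$ that vanishes transversely along the green edges, is positive on the rest of the green-red faces and negative on the rest of the blue-green faces, and whose restriction to each red or blue edge has a single, nondegenerate critical point. To construct $h$, define it near $\Gamma$ and extend it over each face with the required sign. Now extend $h$ arbitrarily over the red-blue faces. A $C^2$-small change away from the green edges preserves the listed properties and makes $h$ a Morse function on $S$ with distinct critical values.

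Embed $S$ in $\R^3$ with $z=h$, using Lemma~\ref{height}. The image $F$ of $F_\Gamma$ is a model of $\Gamma$: conditions (1) and (2) hold by the choice of $h$, and (3) holds because $\pd F$ bounds the red-blue faces, which are disjoint disks. By Lemma~\ref{model}, $\widehat F$ realizes $\Gamma$. For the trivial disks in $X_2$ we may use the red-blue faces, pushed in the negative $t$ direction. Then $\widehat F$ is the graph of a function on $S\subset\R^3$. Scaling this function to zero isotopes $\widehat F$ into $\R^3$, so $\widehat F$ is unknotted.

Now suppose that $S$ is nonorientable of genus $g$. By Lemma~\ref{reduce}, we may assume that $\Gamma$ is 1-patch. It is not bipartite, and it has $2(g+1)$ vertices. By Lemmas~\ref{plait} and~\ref{model}, it is realized by $\F^{\epsilon_1}\#\cdots\#\F^{\epsilon_g}$ for every choice of signs. These surfaces are unknotted, and their normal Euler numbers $2(\epsilon_1+\dots+\epsilon_g)$ take all the stated values.
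\end{proof}

\section{An example}\label{examp}

Let $\Gamma$ have vertices $1,\dots,8$, green edges $12,34,56,78$, blue edges $23,45,67,81$, and red edges $13,26,47,58$. It is 1-patch and nonbipartite, and its orientation-reversing red edges are $13$ and $26$. The edge $13$ is the only one of its sign, and compressing it gives the bipartite graph $K_{3,3}$. We therefore compress $26$, followed by $47$ and $58$, and reach the theta graph on the vertices $1$ and $3$.

Lemma~\ref{plait} now builds a plait from a single flat band. Its rows are listed below, with the block to be twisted underlined.
\[
\begin{array}{l@{\qquad\quad}l@{\qquad\quad}l}
\text{before} & \text{after slitting} & \text{after twisting}\\[3pt]
13 & 15\ \underline{83} & 15\ 38\\[2pt]
15\ 38 & 15\ \underline{34}\ 78 & 15\ 43\ 78\\[2pt]
15\ 43\ 78 & 12\ \underline{65\ 43}\ 78 & 12\ 34\ 56\ 78
\end{array}
\]
The last row is the blue-green cycle of $\Gamma$. Choosing the directions of the three twists, we realize $\Gamma$ by unknotted nonorientable surfaces of genus three with each of the normal Euler numbers $-6$, $-2$, $2$, and $6$.

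\end{document}
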